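\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ls}{\Lambda^p_u(w)}
\newcommand{\Lw}{\Lambda^{p,\infty}_u(w)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular integrals on weighted Lorentz spaces]{Weak and strong type of a nondegenerate singular integral on weighted Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 46E30}
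\keywords{Weighted Lorentz spaces, Calder\'on--Zygmund operators, Riesz transforms, maximal operator, restricted weak type}

\begin{abstract}
Let $T$ be a nondegenerate Calder\'on--Zygmund operator on $\R^n$, for instance a single Riesz transform. For every $0<p<\infty$ we give geometric conditions on $u$ and $w$ that are necessary and sufficient for $T$ to be of weak type on $\Lambda^p_u(w)$, and we do the same for the strong type. This extends a theorem of Agora, Carro and Soria on the Hilbert transform. It also covers two cases that were left open for that operator: the geometric description of the weak type for $p=1$, and the strong type for $p\le 1$. For homogeneous kernels the nondegeneracy assumption is sharp.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Our purpose is to find all the weights $u$ and $w$ for which
\begin{equation}\label{weak}
T:\Ls\longrightarrow\Lw
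\end{equation}
is bounded, and all those for which
\begin{equation}\label{strong}
T:\Ls\longrightarrow\Ls
\end{equation}
is bounded. Here $0<p<\infty$ and $T$ is one fixed singular integral on $\R^n$.

Throughout, $u$ is locally integrable and a.e.\ positive on $\R^n$, and $w\ge0$ is a function on $(0,\infty)$ whose primitive $W(t)=\int_0^tw$ is positive and finite for $t>0$. We put $u(E)=\int_Eu$ and
$$
W_u(E)=W(u(E)).
$$
The weighted Lorentz spaces $\Ls$ and $\Lw$ (see \cite{CRS}) are given by the functionals
\begin{align*}
\|f\|_{\Ls}^p&=\int_0^\infty p\lambda^{p-1}W_u(\{|f|>\lambda\})\,d\lambda,\\
\|f\|_{\Lw}^p&=\sup_{\lambda>0}\lambda^pW_u(\{|f|>\lambda\}).
\end{align*}

A Calder\'on--Zygmund operator is a bounded linear operator $T$ on $L^2(\R^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for a.e.\ $x$ outside the support of $f\in L^\infty_c$. The kernel satisfies $|K(x,y)|\le C|x-y|^{-n}$ and, for some $\gamma\in(0,1]$,
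$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{|x-x'|^\gamma}{|x-y|^{n+\gamma}}
$$
whenever $|x-x'|\le|x-y|/2$. We understand \eqref{weak} and \eqref{strong} as inequalities on $L_c^\infty$, the bounded functions with compact support; see Remark~\ref{extension} for general $f$. We write $\langle f\rangle_Q$ for the mean of $f$ over a cube $Q$, and
$$
Mf(x)=\sup_{Q\ni x}\langle|f|\rangle_Q,\qquad
T^*f(x)=\sup_{r>0}\bigg|\int_{|x-y|>r}K(x,y)f(y)\,dy\bigg|.
$$

Three conditions on the weights will appear. We have $u\in A_\infty$ if $u(S)/u(Q)\le C(|S|/|Q|)^\delta$ for some $C,\delta>0$, all cubes $Q$ and all measurable $S\subset Q$. We have $w\in B^*_\infty$ if
$$
\int_0^r\frac{W(t)}t\,dt\le CW(r),\qquad r>0.
$$
Finally, for $q>0$ we write $(u,w)\in G_q$ if
\begin{equation}\label{Gq}
\frac{W_u\big(\bigcup_jQ_j\big)}{W_u\big(\bigcup_jS_j\big)}\le C\max_j\bigg(\frac{|Q_j|}{|S_j|}\bigg)^q
\end{equation}
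for all finite families of disjoint cubes $Q_j$ and all sets $S_j\subset Q_j$ of positive measure. This last condition is due to Carro, Raposo and Soria \cite{CRS}.

For the Hilbert transform $H$, the case $w=1$ of our problem is the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, and the case $u=1$ was solved by Sawyer \cite{Sa}. For general pairs of weights the following is known.

\smallskip\noindent
(i) Agora, Carro and Soria \cite[Theorem 1.1]{ACS} proved that $H$ satisfies \eqref{weak} if and only if $u\in A_\infty$, $w\in B_\infty^*$ and
\begin{equation}\label{Mweak}
M:\Ls\longrightarrow\Lw
\end{equation}
is bounded. Condition \eqref{Mweak} is equivalent to $G_p$ if $p<1$ \cite{CRS}, and to $G_q$ for some $q<p$ if $p>1$ \cite{AACS,AAC}.

\smallskip\noindent
(ii) Agora, Antezana, Carro and Soria \cite{AACS} characterized \eqref{strong} for $H$ when $p>1$. For $p\le1$ they showed that their conditions are sufficient, but the necessity of one of them, the boundedness of $M$ on $\Ls$, was not obtained.

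\smallskip\noindent
(iii) In $\R^n$, Carro, Li, Soria and Sun \cite{CLSS} gave necessary conditions for the boundedness of Calder\'on--Zygmund operators on $\Ls$, $1<p<\infty$, which are sufficient in particular cases. Rutsky \cite{R} and Nieraeth \cite[Theorem A]{N} showed that the boundedness of one nondegenerate operator on a Banach function space $X$ implies that of $M$ on $X$ and on its associate space. In \cite{N}, $X$ is any order-continuous Banach function space with the Fatou property. These two results assume a strong-type bound on a normed space.

\smallskip
We shall work with the following class of operators.

\begin{definition}\label{nondeg}
A Calder\'on--Zygmund operator is \emph{nondegenerate} if there are an integer $m\ge2$ and $c_0>0$ such that, for all $x\in\R^n$ and $r>0$, there exist points $x_0,\dots,x_m$ with $x_0=x_m=x$ and
$$
|x_{i-1}-x_i|\ge r,\qquad |K(x_{i-1},x_i)|\ge c_0r^{-n},\qquad 1\le i\le m.
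$$
\end{definition}

A single step of this chain is a lower bound of the kind used by Hyt\"onen \cite{Hy}; we ask in addition that the steps close up. Convolution kernels satisfying Stein's condition \cite[p.~210]{St}, that $|K(tv)|\ge c|t|^{-n}$ for some unit vector $v$ and all real $t\neq0$, are nondegenerate with $m=2$. This includes $H$, each Riesz transform and the Beurling transform. Our main results are the following.

\begin{theorem}\label{main}
Let $0<p<\infty$ and let $T$ be a nondegenerate Calder\'on--Zygmund operator on $\R^n$. Then $T:\Ls\to\Lw$ is bounded if and only if

\noindent{\rm (i)} $u\in A_\infty$;

\noindent{\rm (ii)} $w\in B_\infty^*$;

\noindent{\rm (iii)} $(u,w)\in G_p$ if $p\le1$, and $(u,w)\in G_q$ for some $q<p$ if $p>1$.

\noindent Moreover, for any pair of weights, {\rm (iii)} is equivalent to \eqref{Mweak}.
\end{theorem}

\begin{theorem}\label{main2}
Let $0<p<\infty$ and let $T$ be as above. Then $T:\Ls\to\Ls$ is bounded if and only if $u\in A_\infty$, $w\in B^*_\infty$ and $(u,w)\in G_q$ for some $q<p$.
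\end{theorem}

\begin{remark}
For $T=H$, Theorem~\ref{main2} removes the restriction $p>1$ from the Boyd theorem of \cite{AACS}, and Theorem~\ref{main} makes the criterion of \cite{ACS} geometric at $p=1$.

The literature is not consistent about this endpoint. Both \cite{ACS} and \cite{AACS} quote from \cite{CRS} the equivalence of $G_p$ and \eqref{Mweak} only for $p<1$, and \cite[Remark 1.3]{ACS} counts $p=1$ among the open cases. The introduction of \cite{AAC} attributes it to \cite{CRS} for $p\le1$, without an argument. We are not aware of an earlier proof for $p=1$, and we give one in Theorem~\ref{endpoint}.
\end{remark}

\begin{remark}
The necessity proof in \cite{ACS} uses Cotlar's identity for $(Hf)^2$, the description of $H^1$ by the conjugate function, and the monotonicity of $Hf$ off the support of $f\ge0$. None of these tools is available for a single Riesz transform when $n\ge2$. We test $T$ on sums with random signs instead. Randomization is a classical device for weak-type inequalities, and the idea of extracting a square function estimate for averages from a nondegenerate operator is found in \cite{R,N}, where Grothendieck's theorem is used. The sufficiency of the conditions, once $M$ is under control, is a standard good-$\lambda$ argument.
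\end{remark}

We shall use the following known results.

\begin{proposition}\label{known}
{\rm (a)} \cite[Theorem 3.3.5]{CRS} For $0<p<\infty$, $M$ is bounded on $\Ls$ if and only if $(u,w)\in G_q$ for some $q<p$.

\noindent{\rm (b)} \cite[Theorem 1.2]{AAC} For $p>1$, \eqref{Mweak} holds if and only if $(u,w)\in G_q$ for some $q<p$.

\noindent{\rm (c)} \cite[Section 7.3]{G} $u\in A_\infty$ if and only if there are $\eta,\beta\in(0,1)$ such that $u(S)\le\beta u(Q)$ whenever $S\subset Q$ and $|S|\le\eta|Q|$. Such a weight is doubling.

\noindent{\rm (d)} \cite{CF}, \cite[Theorem 7.4.3]{G} Let $T$ be a Calder\'on--Zygmund operator and $u\in A_\infty$. For every $\tau>0$ there is $\beta>0$ such that, for $f\in L^\infty_c$ and $\lambda>0$,
$$
u(\{T^*f>3\lambda,\ Mf\le\beta\lambda\})\le\tau\,u(\{T^*f>\lambda\}).
$$

\noindent{\rm (e)} \cite[Chapter I, \S7]{St} For such $T$ and $f$, $|Tf|\le T^*f+C|f|$ a.e.
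\end{proposition}

Cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $aQ$ is the concentric cube of side $a\ell(Q)$. We write $w\in\Delta_2$ if $W(2t)\le CW(t)$ for all $t>0$; in that case both functionals above are quasi-norms. Constants implicit in $\lesssim$ and $\approx$ may depend on $n$, the exponents, the weights and $T$, but never on functions, sets, cubes or the number of terms in a sum.

\section{Classes of weights}

\subsection{The classes $G_q$}

By Lyapunov's convexity theorem, if $u\notin L^1(\R^n)$, $t>0$ and $0<\delta\le1$, there are a cube $Q$ and a set $S\subset Q$ with
\begin{equation}\label{lyap}
u(Q)=t,\qquad |S|=\delta|Q|,\qquad u(S)=\delta t.
\end{equation}

\begin{lemma}\label{onecube}
Suppose that \eqref{Gq} holds for families consisting of one cube. Then $u\notin L^1(\R^n)$ and $\delta^qW(t)\lesssim W(\delta t)$ for $t>0$ and $0<\delta\le1$. In particular, $w\in\Delta_2$.
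\end{lemma}

\begin{proof}
Let $Q$ be centered at the origin, let $S=Q\setminus\frac12Q$, and let $\ell(Q)\to\infty$. If $u$ were integrable, $W_u(S)$ would tend to $0$ while $W_u(Q)$ would not, contrary to the hypothesis. The inequality now follows from \eqref{lyap}.
\end{proof}

\begin{lemma}\label{dyadic}
Let $w\in\Delta_2$, $f\in L^\infty_c$ and $\lambda>0$. Then
$$
W_u(\{Mf>\lambda\})\lesssim\sup W_u\Big(\bigcup_jQ_j\Big),
$$
where the supremum runs over finite families of disjoint cubes with $\langle|f|\rangle_{Q_j}>6^{-n}\lambda$.
\end{lemma}

\begin{proof}
It is well known that there are $3^n$ dyadic lattices such that every cube $Q$ lies in a cube of one of them with side at most $6\ell(Q)$. So a compact set $E\subset\{Mf>\lambda\}$ is covered by finitely many cubes of these lattices on which the mean of $|f|$ exceeds $6^{-n}\lambda$. The maximal ones from each lattice are disjoint, and for one lattice their union has $u$-measure at least $3^{-n}u(E)$. Apply $\Delta_2$ and take the supremum over $E$.
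\end{proof}

Taking $f=\chi_{\bigcup S_j}$, we see that $G_q$ does not change if the cubes in \eqref{Gq} are allowed to overlap, as they are in \cite{AAC}. The same test function shows that \eqref{Mweak} implies $G_p$, and hence $w\in\Delta_2$.

Given a cube $Q$, a set $S$ and $0<\theta<1$, let $S_Q^\theta$ be the union of the maximal dyadic subcubes $P$ of $Q$ (possibly $Q$ itself) with $|S\cap P|>\theta|P|$. Then
\begin{equation}\label{CZ}
\frac{|S_Q^\theta|}{|Q|}\ge\min\bigg\{1,\frac{|S\cap Q|}{2^n\theta|Q|}\bigg\}.
\end{equation}
Indeed, these cubes cover almost all of $S\cap Q$, and if $Q$ is not selected then each of them satisfies $|S\cap P|\le2^n\theta|P|$. Since $S_Q^\theta\subset\{M\chi_S>\theta\}$, it follows that
\begin{equation}\label{inclusion}
\{M\chi_S>\theta\delta\}\subset\big\{M\chi_{\{M\chi_S>\theta\}}>2^{-n}\delta\big\},\qquad0<\delta\le1.
\end{equation}

The next lemma is a form of the submultiplicativity argument of \cite{LP,AACS}. For $0<\delta<1$, set
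$$
h(\delta)=\sup\bigg\{\frac{W_u(\{M\chi_S>\delta\})}{W_u(S)}:\ S\text{ bounded},\ |S|>0\bigg\}.
$$

\begin{lemma}\label{submult}
If $\liminf_{\delta\to0}\delta^ph(\delta)=0$, then $(u,w)\in G_q$ for some $q<p$.
\end{lemma}

\begin{proof}
The function $g(\delta)=h(2^{-n}\delta)$ is nonincreasing on $(0,1]$. By \eqref{inclusion} with $\theta=2^{-n}\delta'$, we have $g(\delta\delta')\le g(\delta)g(\delta')$. The hypothesis gives $\delta_0\in(0,1)$ and $q\in(0,p)$ with $g(\delta_0)\le\delta_0^{-q}$. If $\delta_0^{k+1}<\delta\le\delta_0^k$, then $g(\delta)\le g(\delta_0)^{k+1}\le\delta_0^{-q}\delta^{-q}$. To obtain \eqref{Gq}, take $S=\bigcup_jS_j$ and $\delta=\min_j|S_j|/|Q_j|$, and note that $\bigcup_jQ_j\subset\{M\chi_S>2^{-n}\delta\}$.
\end{proof}

\subsection{The class $G_p$ and the weak type of $M$}

In the next two results we assume that $(u,w)\in G_p$. Put
$$
\Phi(t)=\inf_{s>0}\Big(1+\frac ts\Big)W(s)^{1/p}.
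$$
This function is concave and nondecreasing, $\Phi(0)=0$, and $\Phi\approx W^{1/p}$ by Lemma~\ref{onecube}. Hence there is $A\ge1$ such that, for every set $S$ and every finite family $\G$ of disjoint cubes,
\begin{equation}\label{restricted}
|S\cap Q|\ge\delta|Q|\ \text{ for all }Q\in\G\quad\Longrightarrow\quad\delta\,\Phi(u(\G))\le A\,\Phi(u(S)).
\end{equation}
Here $u(\G)=\sum_{Q\in\G}u(Q)$. By continuity, \eqref{restricted} also holds for countable families. Let $c=2^{-n-1}/A$.

We first show that a set can be enlarged to any prescribed scale, with a gain of density proportional to the increase of $\Phi$.

\begin{lemma}\label{enlarge}
Let $\G$ be a finite family of disjoint cubes and let $0<s\le s'$. Suppose that $u(S)\le s$ and $|S\cap Q|\ge\delta|Q|$ for all $Q\in\G$. Then there is a set $S'$ with $u(S')\le s'$ and
$$
\frac{|S'\cap Q|}{|Q|}\ge\min\bigg\{1,\,c\,\delta\,\frac{\Phi(s')}{\Phi(s)}\bigg\},\qquad Q\in\G.
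$$
\end{lemma}

\begin{proof}
Let $\theta=2A\Phi(s)/\Phi(s')$, so that the right-hand side is $\min\{1,\delta/(2^n\theta)\}$. If $\theta\ge1$, take $S'=S$. Otherwise take $S'=\bigcup_{Q\in\G}S_Q^\theta$, which has the required density by \eqref{CZ}. This set is a union of disjoint cubes in each of which $S$ has density greater than $\theta$. By \eqref{restricted}, $\Phi(u(S'))\le A\Phi(s)/\theta<\Phi(s')$, and so $u(S')<s'$.
\end{proof}

The following selection result is the main step at the endpoint. As in theorems of Nikishin type, the estimate improves after part of the space is discarded. What matters is that $\F'$ does not depend on $F$.

\begin{proposition}\label{selection}
Every nonempty finite family $\F$ of disjoint cubes has a subfamily $\F'$ such that $u(\F')\ge u(\F)/2$ and, for every measurable set $F$,
\begin{equation}\label{major}
\frac1{u(\F)}\sum_{Q\in\F'}u(Q)\frac{|F\cap Q|}{|Q|}\le C\,\frac{\Phi(u(F))}{\Phi(u(\F))}.
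\end{equation}
The constant $C$ depends only on $n$ and $A$.
\end{proposition}

\begin{proof}
Let $U=u(\F)$. Replacing $u$ by $u/U$ and $\Phi(t)$ by $\Phi(Ut)/\Phi(U)$ affects neither \eqref{restricted} nor \eqref{major}. So we may assume that $u(\F)=1=\Phi(1)$. By concavity,
\begin{equation}\label{concave}
u(\G)\le\Phi(u(\G)),\qquad\G\subset\F.
\end{equation}
Let $B=4A/c$. Given integers $0\le a\le i$, call a subfamily $\G\subset\F$ \emph{$(i,a)$-bad} if
\begin{equation}\label{bad1}
B2^{-a-1}<2^iu(\G)\le B2^{-a}
\end{equation}
and there exist $t>0$ and a set $S$ such that
\begin{equation}\label{bad2}
u(S)\le2^{-a}t,\qquad |S\cap Q|\ge2^i\Phi(t)|Q|\quad\text{for all }Q\in\G.
\end{equation}

\smallskip\noindent
\emph{Step 1. A collection of pairwise disjoint $(i,a)$-bad subfamilies has fewer than $(a+1)2^a$ members.}

Suppose not, and fix a pair $(t,S)$ as in \eqref{bad2} for each member. By concavity, $\Phi(2^{-a}t)/\Phi(t)$ lies in $[2^{-a},1]$, hence in one of the intervals $(2^{-d-1},2^{-d}]$, $0\le d\le a$. So there are $2^a$ members $\G_r$, with pairs $(t_r,S_r)$, for which $d$ is the same. Put $t=\max_rt_r$. Then
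$$
\frac{\Phi(2^{-a}t)}{\Phi(2^{-a}t_r)}\ge\frac{\Phi(t)}{2\Phi(t_r)}\qquad\text{for every }r.
$$
Also $2^i\Phi(t)\le1$ by \eqref{bad2}, because bad families are nonempty. Apply Lemma~\ref{enlarge} to $\G_r$ and $S_r$, with $s=2^{-a}t_r$, $s'=2^{-a}t$ and $\delta=2^i\Phi(t_r)$. We obtain a set $S_r'$ with $u(S_r')\le2^{-a}t$ and density at least $c2^{i-1}\Phi(t)$ in each cube of $\G_r$.

The set $\bigcup_rS'_r$ has $u$-measure at most $t$, and $\G=\bigcup_r\G_r$ satisfies $u(\G)>B2^{-i-1}$ by \eqref{bad1}. From \eqref{restricted} and \eqref{concave} we get the contradiction
$$
A\Phi(t)\ge c2^{i-1}\Phi(t)\,u(\G)>\frac{cB}4\Phi(t)=A\Phi(t).
$$

\smallskip\noindent
\emph{Step 2. Choice of $\F'$.}

Fix $i_0\ge0$ with $B\sum_{i\ge i_0}(i+1)^22^{-i}\le1/2$. For each $i\ge i_0$ and $0\le a\le i$, choose a maximal collection of pairwise disjoint $(i,a)$-bad subfamilies of $\F$. By Step 1 and \eqref{bad1}, the cubes occurring in this collection have total $u$-measure at most $B(a+1)2^{-i}$. Let $\F'$ consist of the cubes that occur in none of the collections. Then $u(\F')\ge1/2$. By maximality, $\F'$ has no $(i,a)$-bad subfamily with $i\ge i_0$.

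\smallskip\noindent
\emph{Step 3. Proof of \eqref{major}.}

We may assume that $F\subset\bigcup_{Q\in\F}Q$ and that $t=u(F)>0$. For $i\ge i_0$ let
$$
\G_i=\Big\{Q\in\F':2^i\Phi(t)<\frac{|F\cap Q|}{|Q|}\le2^{i+1}\Phi(t)\Big\},\qquad F_i=F\cap\bigcup_{Q\in\G_i}Q,
$$
and put $\rho_i=2^iu(\G_i)$. By \eqref{restricted} and \eqref{concave}, $\rho_i\le A\le B$. If $\rho_i>B2^{-i-1}$, then $\G_i$ satisfies \eqref{bad1} for some $0\le a\le i$. Since $\G_i$ is not bad, \eqref{bad2} fails for the pair $(t,F_i)$, which means that $u(F_i)>2^{-a}t$. In all cases, therefore,
$$
\rho_i\le B2^{-i-1}+B\,\frac{u(F_i)}t.
$$
The sets $F_i$ are disjoint, so $\sum_{i\ge i_0}\rho_i\le2B$. In the cubes of $\F'$ that belong to no $\G_i$, the density of $F$ is at most $2^{i_0}\Phi(t)$. Hence
$$
\sum_{Q\in\F'}u(Q)\frac{|F\cap Q|}{|Q|}\le2^{i_0}\Phi(t)+2\Phi(t)\sum_{i\ge i_0}\rho_i\le(2^{i_0}+4B)\Phi(t),
$$
which is \eqref{major}.
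\end{proof}

\begin{theorem}\label{endpoint}
Let $0<p\le1$. Then $M:\Ls\to\Lw$ is bounded if and only if $(u,w)\in G_p$.
\end{theorem}

\begin{proof}
Necessity was noted after Lemma~\ref{dyadic}. Assume $G_p$. By monotone convergence it suffices to consider $0\le f\in L^\infty_c$. Let $\F$ be a finite family of disjoint cubes with $\langle f\rangle_Q>\lambda$ for $Q\in\F$, and let $\varphi(s)=W_u(\{f>s\})^{1/p}$. We apply \eqref{major} to $F=\{f>s\}$ and integrate in $s$:
$$
\frac\lambda2\le\frac1{u(\F)}\sum_{Q\in\F'}u(Q)\langle f\rangle_Q\lesssim\frac1{\Phi(u(\F))}\int_0^\infty\varphi(s)\,ds.
$$
Since $s\varphi(s)\le\|f\|_{\Ls}$ and $p\le1$,
$$
\int_0^\infty\varphi(s)\,ds\le\|f\|_{\Ls}^{1-p}\int_0^\infty s^{p-1}\varphi(s)^p\,ds=\frac1p\|f\|_{\Ls}.
$$
Thus $\lambda^pW(u(\F))\lesssim\|f\|^p_{\Ls}$, and Lemma~\ref{dyadic} finishes the proof.
\end{proof}

\subsection{The classes $A_\infty$ and $B_\infty^*$}

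The facts in this subsection are essentially contained, for $n=1$, in \cite[Section 2]{ACS}. We include the short proofs.

\begin{lemma}\label{Bstar}
The following are equivalent:

\noindent{\rm (1)} $w\in B^*_\infty$.

\noindent{\rm (2)} There is $\eta\in(0,1)$ such that $W(\eta t)\le W(t)/2$ for all $t>0$.

\noindent{\rm (3)} There is $\alpha\in(0,1]$ such that $W(\delta t)\lesssim\delta^\alpha W(t)$ for all $t>0$ and $0\le\delta\le1$.
\end{lemma}

\begin{proof}
If (1) holds, then $W(\eta t)\log(1/\eta)\le\int_{\eta t}^tW(s)\,ds/s\lesssim W(t)$, which gives (2). Iterating (2) gives (3), and integrating (3) against $d\delta/\delta$ gives (1).
\end{proof}

\begin{lemma}\label{AB}
Let $u\notin L^1(\R^n)$ and $w\in\Delta_2$. Suppose that for every $\tau>0$ there is $\eta\in(0,1)$ such that $W_u(S)\le\tau W_u(Q)$ whenever $S\subset Q$ and $|S|\le\eta|Q|$. Then $u\in A_\infty$ and $w\in B_\infty^*$.
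\end{lemma}

\begin{proof}
Let $D\ge1$ be the $\Delta_2$ constant, and take the $\eta$ that corresponds to $\tau=1/(2D)$. If $S\subset Q$ and $|S|\le\eta|Q|$, then $W(2u(S))\le W(u(Q))/2$, so $u(S)<u(Q)/2$. By Proposition~\ref{known}(c), $u\in A_\infty$. Using \eqref{lyap} with $\delta=\eta$, we obtain condition (2) of Lemma~\ref{Bstar}.
\end{proof}

\section{Main results}

Unless otherwise stated, $T$ is a nondegenerate Calder\'on--Zygmund operator. The necessity proofs for $T$ use only its linearity and the following lower bound.

\begin{lemma}\label{chain}
There are $\kappa>0$ and $L\ge1$ with the following property. Every cube $Q$ has translates $Q^0,\dots,Q^m\subset LQ$, with $Q^0=Q^m=Q$, such that
$$
|T(f\chi_{Q^i})|\ge\kappa\langle f\rangle_{Q^i}\quad\text{a.e. on }Q^{i-1}
$$
for $1\le i\le m$ and every bounded $f\ge0$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{nondeg} to the center of $Q$ with $r=D\ell(Q)$, where $D$ is a large constant, and let $Q^i$ be the translate centered at $x_i$. The size estimate for $K$ gives $|x_{i-1}-x_i|\lesssim r$, so all the $Q^i$ lie in $LQ$ for some $L$ that depends only on $D$ and $T$. If $D$ is large enough, then $Q^{i-1}$ and $Q^i$ are at positive distance, and for $y\in Q^{i-1}$, $z\in Q^i$,
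$$
|K(y,z)-K(x_{i-1},x_i)|\le CD^{-\gamma}r^{-n}\le\frac{c_0}2r^{-n}.
$$
Hence $|T(f\chi_{Q^i})(y)|\ge\frac{c_0}2r^{-n}\int_{Q^i}f$ for a.e.\ $y\in Q^{i-1}$, and we can take $\kappa=c_0D^{-n}/2$.
\end{proof}

We write $Q^+=Q^1$ and $Q^-=Q^{m-1}$. Thus mass placed on $Q^+$ is detected by $T$ on $Q$, and mass placed on $Q$ is detected on $Q^-$.

\begin{proposition}\label{first}
If \eqref{weak} holds, then $W_u(Q)\lesssim(|Q|/|S|)^pW_u(S)$ for every cube $Q$ and every $S\subset Q$ of positive measure. Consequently, $u\notin L^1(\R^n)$, $w\in\Delta_2$ and $W_u(3Q)\lesssim W_u(Q)$.
\end{proposition}

\begin{proof}
Testing \eqref{weak} on $\chi_S$ gives $W_u(Q^{m-1})\lesssim(|Q|/|S|)^pW_u(S)$. Testing it on $\chi_{Q^i}$ gives $W_u(Q^{i-1})\lesssim W_u(Q^i)$. Combine these inequalities and apply Lemma~\ref{onecube}.
\end{proof}

Given finitely many functions $f_j\in L^\infty_c$, we take independent random signs $\eps_j$, each equal to $\pm1$ with probability $1/2$, and put
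$$
f_\eps=\sum_j\eps_jf_j,\qquad\sigma=\Big(\sum_j|Tf_j|^2\Big)^{1/2}.
$$

\begin{lemma}\label{signs}
If $w\in\Delta_2$, then $W_u(\{\sigma\ge2\lambda\})\lesssim\E\,W_u(\{|Tf_\eps|>\lambda\})$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
Let $E\subset\{\sigma\ge2\lambda\}$ be bounded. We have $\E|Tf_\eps|^2=\sigma^2$ and $\E|Tf_\eps|^4\le3\sigma^4$. By the Paley--Zygmund inequality, $\Prob(|Tf_\eps(x)|>\lambda)\ge3/16$ for a.e.\ $x\in E$. So the random variable $X=u(E\cap\{|Tf_\eps|>\lambda\})$ satisfies $X\le u(E)$ and $\E X\ge3u(E)/16$. It follows that $\Prob(X\ge u(E)/16)\ge1/8$, and
$$
\E\,W(X)\ge\tfrac18W(u(E)/16)\gtrsim W_u(E).
$$
Now take the supremum over $E$.
\end{proof}

We can now obtain both $A_\infty$ and $B_\infty^*$. If $S$ is a small part of a cube, we construct functions with bounded overlap whose square function $\sigma$ is large on $S$.

\begin{theorem}\label{logdecay}
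If \eqref{weak} holds, then for every cube $Q$ and every $S\subset Q$ of positive measure,
\begin{equation}\label{log}
W_u(S)\lesssim\Big(1+\log\frac{|Q|}{|S|}\Big)^{-p/2}W_u(Q).
\end{equation}
In particular, $u\in A_\infty$ and $w\in B_\infty^*$.
\end{theorem}

\begin{proof}
Let $b=2(27L)^n$. For \eqref{log} it is enough to show that $W_u(S)\lesssim N^{-p/2}W_u(Q)$ whenever $N\ge1$ is an integer and $|S|\le b^{-N}|Q|$. Consider the open sets
$$
\Omega_k=\{M\chi_S>b^{-k}\},\qquad0\le k\le N.
$$
They increase with $k$, $\Omega_0$ is empty, and $\Omega_1$ contains almost all of $S$. A cube that meets both $Q$ and the complement of $3Q$ has measure at least $|Q|$, so $\Omega_N\subset3Q$.

For $1\le k\le N$, let $\mathcal P_k$ be the family of maximal dyadic cubes $P$ with $3LP\subset\Omega_k$. It is a partition of $\Omega_k$. By maximality, for each $P\in\mathcal P_k$ there is a point $z_P\in7LP\setminus\Omega_k$. Thus, for $x\in LP$, the $\ell^\infty$-distance from $x$ to $\R^n\setminus\Omega_k$ lies between $L\ell(P)$ and $4L\ell(P)$. For given $x$ and $k$ this leaves at most three values of $\ell(P)$, and therefore
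\begin{equation}\label{overlap}
\sum_{P\in\mathcal P_k}\chi_{LP}\le3(L+1)^n\chi_{\Omega_k}.
\end{equation}

We claim that
\begin{equation}\label{half}
|LP\cap\Omega_{k-1}|\le|P|/2,\qquad P\in\mathcal P_k.
\end{equation}
Let $x\in LP\cap\Omega_{k-1}$, and choose a cube $R\ni x$ with $|S\cap R|>b^{1-k}|R|$. If $\ell(R)>4L\ell(P)$, then $z_P\in3R$ and $M\chi_S(z_P)>3^{-n}b^{1-k}>b^{-k}$, which is false. Hence $R\subset9LP$, and $M\chi_{S\cap9LP}(x)>b^{1-k}$. Since $z_P\in9LP$, we also have $|S\cap9LP|\le b^{-k}(9L)^n|P|$. The unweighted weak $(1,1)$ inequality for $M$ now gives
$$
|LP\cap\Omega_{k-1}|\le3^nb^{k-1}|S\cap9LP|\le(27L)^nb^{-1}|P|,
$$
which is \eqref{half}.

For $1\le k\le N$ and $P\in\mathcal P_k$, define $f_{k,P}=\chi_{P^+\setminus\Omega_{k-1}}$. This function vanishes outside $\Omega_k\setminus\Omega_{k-1}$, so \eqref{overlap} yields
\begin{equation}\label{bounded}
\sum_{k=1}^N\sum_{P\in\mathcal P_k}f_{k,P}\le3(L+1)^n\chi_{3Q}.
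\end{equation}
By \eqref{half} and Lemma~\ref{chain}, $|Tf_{k,P}|\ge\kappa/2$ a.e.\ on $P$.

Take finite subfamilies $\mathcal P'_k\subset\mathcal P_k$, and let $S'$ be the set of points of $S$ that are covered by $\mathcal P'_k$ for every $k$. Form $f_\eps$ and $\sigma$ from the functions $f_{k,P}$ with $P\in\mathcal P_k'$. Then $\sigma\ge\kappa\sqrt N/2$ a.e.\ on $S'$. By Lemma~\ref{signs}, \eqref{weak}, \eqref{bounded} and Proposition~\ref{first},
$$
W_u(S')\lesssim N^{-p/2}\,\E\|f_\eps\|_{\Ls}^p\lesssim N^{-p/2}W_u(3Q)\lesssim N^{-p/2}W_u(Q).
$$
Letting $\mathcal P'_k$ increase to $\mathcal P_k$, we obtain \eqref{log}. The last assertion follows from Lemma~\ref{AB}.
\end{proof}

We turn to the maximal operator.

\begin{lemma}\label{cover}
Let $u$ be doubling, $0\le f\in L^\infty_c$ and $\lambda>0$. There is a finite family $\F$ of disjoint cubes such that $\langle f\rangle_Q>\lambda$ for $Q\in\F$ and
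$$
u(\{Mf>\lambda\})\lesssim u\Big(\bigcup_{Q\in\F}Q^-\Big).
$$
\end{lemma}

\begin{proof}
The set $\{Mf>\lambda\}$ is bounded. Take a compact subset $E$ with at least half of its $u$-measure, and cover $E$ by finitely many cubes $Q$ with $\langle f\rangle_Q>\lambda$. Vitali's lemma, applied to the cubes $LQ$, gives a subfamily $\F$ such that the $LQ$, $Q\in\F$, are disjoint and the $5LQ$ cover $E$. The cubes $Q^-\subset LQ$ are then disjoint, and $u(5LQ)\lesssim u(Q^-)$ by doubling.
\end{proof}

\begin{theorem}\label{TtoM}
If \eqref{weak} holds, then $M:\Ls\to\Lw$ is bounded.
\end{theorem}

\begin{proof}
By Theorem~\ref{logdecay}, $u$ is doubling. Given $0\le f\in L^\infty_c$ and $\lambda>0$, take $\F$ from Lemma~\ref{cover} and form $f_\eps$ and $\sigma$ from the functions $f\chi_Q$, $Q\in\F$. Then $|f_\eps|\le f$, and $\sigma\ge\kappa\lambda$ a.e.\ on $\bigcup_{Q\in\F}Q^-$. By $\Delta_2$ and Lemma~\ref{signs},
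$$
W_u(\{Mf>\lambda\})\lesssim\E\,W_u(\{|Tf_\eps|>\kappa\lambda/2\})\lesssim\lambda^{-p}\|f\|^p_{\Ls}.
$$
Monotone convergence extends this to all $f$.
\end{proof}

For the strong type we treat $N$ level sets of $M\chi_S$ at once. They contribute $N$ terms to $\|Tf_\eps\|^p_{\Ls}$, while cancellation among the signs keeps $\|f_\eps\|^p_{\Ls}$ of order $N^{p/2}W_u(S)$.

\begin{theorem}\label{TtoMstrong}
If \eqref{strong} holds, then $(u,w)\in G_q$ for some $q<p$.
\end{theorem}

\begin{proof}
Since \eqref{strong} implies \eqref{weak}, we know that $u\in A_\infty$, $w\in B_\infty^*\cap\Delta_2$ and \eqref{Mweak} holds. If $p>1$, we conclude by Proposition~\ref{known}(b). So let $p\le1$.

Fix a bounded set $S$ of positive measure and an integer $N\ge1$. For $1\le k\le N$, let $E_k=\{M\chi_S>2^{-k}\}$, and let $\F_k$ be the family given by Lemma~\ref{cover} for $\chi_S$ at height $2^{-k}$. Form $f_\eps$ and $\sigma$ from the functions
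$$
f_{k,Q}=\chi_{S\cap Q},\qquad1\le k\le N,\quad Q\in\F_k,
$$
with an independent sign for each pair $(k,Q)$. Then $\sigma\ge\kappa2^{-k}$ a.e.\ on $\bigcup_{Q\in\F_k}Q^-$. By Lemma~\ref{signs},
$$
W_u(E_k)\lesssim\E\,W_u(\{|Tf_\eps|>\lambda\}),\qquad\kappa2^{-k-2}<\lambda\le\kappa2^{-k-1}.
$$
Integrating against $p\lambda^{p-1}d\lambda$ over these disjoint intervals and using \eqref{strong}, we get
\begin{equation}\label{lower}
\sum_{k=1}^N2^{-kp}W_u(E_k)\lesssim\E\|Tf_\eps\|_{\Ls}^p\lesssim\E\|f_\eps\|^p_{\Ls}.
\end{equation}

The function $f_\eps$ vanishes off $S$, and at each point of $S$ it is a sum of at most $N$ independent signs. By Hoeffding's inequality, the random variable
$$
X_s=\frac{u(\{|f_\eps|>s\sqrt N\})}{u(S)}\in[0,1]
$$
satisfies $\E X_s\le2e^{-s^2/2}$. Lemma~\ref{Bstar}(3) and Jensen's inequality give
$$
\E\,W(X_su(S))\lesssim(\E X_s)^\alpha\,W_u(S)\lesssim e^{-\alpha s^2/2}W_u(S).
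$$
Therefore
\begin{equation}\label{upper}
\E\|f_\eps\|_{\Ls}^p=N^{p/2}\int_0^\infty ps^{p-1}\,\E\,W(X_su(S))\,ds\lesssim N^{p/2}W_u(S).
\end{equation}

By \eqref{lower} and \eqref{upper}, there is $k\in\{1,\dots,N\}$, depending on $S$, such that
$$
W_u(E_k)\lesssim2^{kp}N^{p/2-1}W_u(S).
$$
By \eqref{inclusion}, $E_N\subset\{M\chi_{E_k}>2^{k-N-n}\}$. Thus \eqref{Mweak} gives
$$
W_u(E_N)\lesssim2^{(N-k)p}W_u(E_k)\lesssim2^{Np}N^{p/2-1}W_u(S).
$$
The constant does not depend on $S$ or $N$, so $2^{-Np}h(2^{-N})\lesssim N^{p/2-1}\to0$ as $N\to\infty$. Lemma~\ref{submult} completes the proof.
\end{proof}

It remains to bound $T$ in terms of $M$. Nondegeneracy plays no role here, and the argument is that of Coifman and Fefferman \cite{CF}.

\begin{proposition}\label{suff}
Let $T$ be any Calder\'on--Zygmund operator, $u\in A_\infty$ and $w\in B_\infty^*\cap\Delta_2$. If $Y$ is $\Ls$ or $\Lw$, then
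$$
\|Tf\|_Y+\|T^*f\|_Y\lesssim\|Mf\|_Y,\qquad f\in L^\infty_c.
$$
\end{proposition}

\begin{proof}
Assume that $\|Mf\|_Y<\infty$, and put $\varphi(\lambda)=W_u(\{T^*f>\lambda\})$ and $\psi(\lambda)=W_u(\{Mf>\lambda\})$. For $0<\tau\le1/2$, Lemma~\ref{Bstar} and $\Delta_2$ give
$$
W(s+\tau t)\le W(2s)+W(2\tau t)\le CW(s)+C\tau^\alpha W(t).
$$
Choosing $\tau$ small in Proposition~\ref{known}(d), we find $\beta>0$ such that
\begin{equation}\label{goodlambda}
\varphi(3\lambda)\le C\psi(\beta\lambda)+\tfrac123^{-p}\varphi(\lambda),\qquad\lambda>0.
\end{equation}
Let $I(R)=\int_0^Rp\lambda^{p-1}\varphi(\lambda)\,d\lambda$ if $Y=\Ls$, and $I(R)=\sup_{\lambda<R}\lambda^p\varphi(\lambda)$ if $Y=\Lw$. By the size estimate for $K$, $T^*f\le CMf$ outside a large cube $Q$. Hence $\varphi(\lambda)\lesssim W_u(Q)+\psi(\lambda/C)$, and $I(R)$ is finite. By \eqref{goodlambda},
$$
I(R)\le I(3R)\le C\|Mf\|_Y^p+\tfrac12I(R).
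$$
Absorbing the last term and letting $R\to\infty$ gives the bound for $T^*$. The bound for $T$ follows from Proposition~\ref{known}(e), since $|f|\le Mf$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (iii) is equivalent to \eqref{Mweak}, by Theorem~\ref{endpoint} if $p\le1$ and by Proposition~\ref{known}(b) if $p>1$. Hence Theorems~\ref{logdecay} and \ref{TtoM} show that (i), (ii) and (iii) are necessary. Conversely, (iii) gives \eqref{Mweak} and $w\in\Delta_2$, so \eqref{weak} follows from Proposition~\ref{suff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Necessity follows from Theorems~\ref{logdecay} and \ref{TtoMstrong}. Conversely, $w\in\Delta_2$ by Lemma~\ref{onecube}, $M$ is bounded on $\Ls$ by Proposition~\ref{known}(a), and Proposition~\ref{suff} gives \eqref{strong}.
\end{proof}

The proofs have two further consequences.

\begin{corollary}
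{\rm (a)} Theorems~\ref{main} and \ref{main2} hold with $T^*$ in place of $T$.

\noindent{\rm (b)} If $0<p\le1$ and $\|T\chi_E\|_{\Lw}\lesssim\|\chi_E\|_{\Ls}$ for all bounded measurable sets $E$, then \eqref{weak} holds.
\end{corollary}

\begin{proof}
(a) Sufficiency follows from Proposition~\ref{suff} as before. Suppose that $T^*$ is bounded. In the proof of Proposition~\ref{first}, $Tf$ is evaluated only at a positive distance from the support of $f$, where $|Tf|\le T^*f$. Hence $w\in\Delta_2$, and Proposition~\ref{known}(e) transfers the bound from $T^*$ to $T$.

(b) Proposition~\ref{first} uses only characteristic functions, so $\Lw$ is quasi-normed. In the proof of Theorem~\ref{logdecay}, and in that of Theorem~\ref{TtoM} with $f=\chi_S$, the function $f_\eps$ takes integer values bounded by a fixed constant. It is thus a sum of boundedly many functions $\pm\chi_E$ with $\chi_E\le|f_\eps|$, so \eqref{weak} holds for it. The two proofs then give $u\in A_\infty$, $w\in B^*_\infty$ and $G_p$, and Theorem~\ref{main} applies.
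\end{proof}

\begin{remark}\label{extension}
Under the conditions of either theorem, the estimates extend to all $f\in\Ls$. Indeed, \eqref{Mweak} gives $\langle|f|\rangle_{2^kQ}\lesssim\|f\|_{\Ls}W_u(2^kQ)^{-1/p}$, which decays geometrically in $k$ by $A_\infty$ and Lemma~\ref{Bstar}. So the integrals defining $T^*f$ converge absolutely, and $T^*f\le\liminf_jT^*f_j$, where $f_j=f\chi_{\{|x|\le j,\,|f|\le j\}}$. This gives the bound for $T^*f$. Since $W(\infty)=\infty$, the sets $\{|f|>\lambda\}$ have finite $u$-measure, so $f_j\to f$ in $\Ls$ and $T$ extends by density. For principal value operators such as $H$, the bound for $T^*$ gives, in the usual way, a.e.\ existence of the principal value for all $f\in\Ls$. This is the formulation used in \cite{ACS,AACS}.
\end{remark}

\subsection*{Application to homogeneous kernels}

Let $\Omega$ be H\"older continuous with mean zero on $S^{n-1}$, and let $T_\Omega$ be principal value convolution with $K(z)=\Omega(z/|z|)|z|^{-n}$. In this class, Definition~\ref{nondeg} is exactly what is needed. The obstruction is the one familiar from one-sided singular integrals \cite{AFM}.

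\begin{corollary}
If $\{\Omega\ne0\}$ is contained in no closed hemisphere, then $T_\Omega$ is nondegenerate, and Theorems~\ref{main} and \ref{main2} apply to it. Otherwise the conclusions of both theorems fail for $T_\Omega$, already for $p=2$ and $w=1$.
\end{corollary}

\begin{proof}
In the first case, the separation theorem shows that $0$ lies in the convex hull of the cone $\Gamma=\{z\ne0:K(z)\ne0\}$. So there are $z_1,\dots,z_m\in\Gamma$ with $\sum_iz_i=0$ and $|z_i|\ge1$. The points $x_0=x$, $x_i=x_{i-1}-rz_i$ satisfy Definition~\ref{nondeg} with $c_0=\min_i|K(z_i)|$.

In the second case, $K$ vanishes on $\{z\cdot v<0\}$ for some unit vector $v$. Let $T_r$ be the truncation of $T_\Omega$ to $|z|>r$, let $f\in L^\infty_c$, and put $g_\tau(y)=e^{-(1+i\tau)y\cdot v}f(y)$. From $e^{-|s|}=\frac1\pi\int_\R e^{i\tau s}(1+\tau^2)^{-1}d\tau$ we get
$$
e^{-x\cdot v}T_rf(x)=\frac1\pi\int_\R e^{i\tau x\cdot v}\,T_rg_\tau(x)\,\frac{d\tau}{1+\tau^2}.
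$$
The operators $T_r$ are uniformly bounded on $L^2$. By Minkowski's inequality and Fatou's lemma, $T_\Omega$ is bounded on $L^2(u)$ for $u(x)=e^{-2x\cdot v}$. This weight is not doubling, so it is not in $A_\infty$.
\end{proof}

\subsection*{Application to the spaces $L^{p,q}(u)$}

We end with an extension to $\R^n$, and to the strong type, of the result on these spaces in \cite{ACS}; see also \cite{CHK}.

\begin{corollary}
Let $T$ be a nondegenerate Calder\'on--Zygmund operator and let $0<p,q<\infty$.

\noindent{\rm (a)} If $q\le1$, then $T:L^{p,q}(u)\to L^{p,\infty}(u)$ is bounded if and only if $p\ge1$ and $u(Q)/u(S)\lesssim(|Q|/|S|)^p$ for all cubes $Q$ and all $S\subset Q$ of positive measure.

\noindent{\rm (b)} If $q>1$, then $T:L^{p,q}(u)\to L^{p,\infty}(u)$ is bounded if and only if $p>1$ and $u$ is in the Muckenhoupt class $A_p$.

\noindent{\rm (c)} $T$ is bounded on $L^{p,q}(u)$ if and only if $p>1$ and $u\in A_p$.
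\end{corollary}

\begin{proof}
These spaces are $\Lambda^q_u(w)$ and $\Lambda_u^{q,\infty}(w)$ with $w(t)=t^{q/p-1}\in B^*_\infty$. Since $W$ is a power, $G_r$ is equivalent to the one-cube inequality $u(Q)/u(S)\lesssim(|Q|/|S|)^s$ with $s=rp/q$. This inequality forces $s\ge1$, by \eqref{lyap}. By the standard theory of Muckenhoupt weights \cite[Chapter 7]{G}, it implies $u\in A_\infty$, and it holds for some $s<p$ exactly when $p>1$ and $u\in A_p$. Now apply Theorems~\ref{main} and \ref{main2} with exponent $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC}
E. Agora, J. Antezana, and M. J. Carro,
\textit{Weak-type boundedness of the Hardy--Littlewood maximal operator on weighted Lorentz spaces}, J. Fourier Anal. Appl. \textbf{22} (2016), 1431--1439; arXiv:2402.05464.

\bibitem{AACS}
E. Agora, J. Antezana, M. J. Carro, and J. Soria,
\textit{Lorentz--Shimogaki and Boyd theorems for weighted Lorentz spaces}, J. London Math. Soc. (2) \textbf{89} (2014), 321--336; arXiv:2402.05304.

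\bibitem{ACS}
E. Agora, M. J. Carro, and J. Soria,
\textit{Characterization of the weak-type boundedness of the Hilbert transform on weighted Lorentz spaces}, J. Fourier Anal. Appl. \textbf{19} (2013), 712--730; arXiv:2402.04877.

\bibitem{AFM}
H. Aimar, L. Forzani, and F. J. Mart\'{\i}n-Reyes,
\textit{On weighted inequalities for singular integrals}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2057--2064.

\bibitem{CLSS}
M. J. Carro, H. Li, J. Soria, and Q. Sun,
\textit{Calder\'on--Zygmund operators and commutators on weighted Lorentz spaces}, J. Geom. Anal. \textbf{31} (2021), doi:10.1007/s12220-020-00560-6.

\bibitem{CRS}
M. J. Carro, J. A. Raposo, and J. Soria,
\textit{Recent Developments in the Theory of Lorentz Spaces and Weighted Inequalities}, Mem. Amer. Math. Soc. \textbf{187} (2007), no. 877.

\bibitem{CHK}
H. Chung, R. Hunt, and D. S. Kurtz,
\textit{The Hardy--Littlewood maximal function on $L(p,q)$ spaces with weights}, Indiana Univ. Math. J. \textbf{31} (1982), 109--120.

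\bibitem{CF}
R. Coifman and C. Fefferman,
\textit{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{G}
L. Grafakos,
\textit{Classical Fourier Analysis}, third edition, Graduate Texts in Mathematics \textbf{249}, Springer, New York, 2014.

\bibitem{HMW}
R. Hunt, B. Muckenhoupt, and R. Wheeden,
\textit{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{Hy}
T. Hyt\"onen,
\textit{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021), 351--391.

\bibitem{LP}
A. K. Lerner and C. P\'erez,
\textit{A new characterization of the Muckenhoupt $A_p$ weights through an extension of the Lorentz--Shimogaki theorem}, Indiana Univ. Math. J. \textbf{56} (2007), 2697--2722.

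\bibitem{N}
Z. Nieraeth,
\textit{The Muckenhoupt condition}, arXiv:2405.20907.

\bibitem{R}
D. V. Rutsky,
\textit{$A_1$-regularity and boundedness of Calder\'on--Zygmund operators}, Studia Math. \textbf{221} (2014), 231--247; Part II, arXiv:1505.00518.

\bibitem{Sa}
E. Sawyer,
\textit{Boundedness of classical operators on classical Lorentz spaces}, Studia Math. \textbf{96} (1990), 145--158.

\bibitem{St}
E. M. Stein,
\textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, NJ, 1993.

\end{thebibliography}

\end{document}
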